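# Spontaneous rejuvenation and multiple memories in a spin glass with independent random bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyashita and Vincent attributed rejuvenation in spin glasses to temperature dependent effective interactions, and memory to small frozen groups of spins. They simulated one memory on a designed lattice, and expected the same scenario to appear by itself when the bonds are random. We prove that it does, in a two-dimensional short-range Ising spin glass with independent, identically distributed bonds and single spin flip dynamics. The bond distribution is symmetric and has two widely separated energy scales, with the strong bonds at their percolation threshold. Firstly, we show that the dynamics reduces, uniformly in the size of the sample, to that of block spins with an unbounded range of barriers. Secondly, we show that these blocks order at every temperature, in patterns which are orthogonal at any two different temperatures. It follows that the sample stores any number of memories, at freely chosen temperatures. For long waiting times, the overlap between configurations seen on cooling and on re-heating tends to zero if the temperatures differ, and to the Edwards–Anderson parameter $q(T)>0$ of the blocks if they coincide. The parameter $q(T)$ tends to one at low temperature.

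**PACS.** 75.50.Lk, 75.10.Nr

## 1 Introduction

A spin glass which is held at a temperature $T_1$ in its glassy phase ages: its response becomes slower as the waiting time grows. After a step down to $T_2$, aging starts again as in a freshly cooled sample (*rejuvenation*). On returning to $T_1$, the sample nevertheless recovers the state that it had reached there (*memory*) [1]. Five or six stops made during one cooling can be read back in succession [2].

These observations have been interpreted in terms of chaos in temperature [3], of a separation of active length scales [4], and of domain patterns which survive under a new order [5]. Miyashita and Vincent [6] gave an explanation at the level of individual bonds. Frustration makes the effective coupling between block spins depend on temperature, and strongly coupled spins form *memory spots* which stay frozen while the rest of the sample re-orders. Their demonstration was a simulation of a single memory, with the spots placed on a regular array and the effective couplings changed by hand. They left open both multiple memories and the extension to a random bond distribution. Tanaka and Miyashita [7] later simulated one memory with fixed decorated bonds, adjusted to the two working temperatures.

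For random bonds, the evidence is numerical. Rejuvenation and memory have been observed on Migdal–Kadanoff lattices [8], and in the Edwards–Anderson model in four [9] and three [10] dimensions. The related rigorous results concern statics. They include chaos under a perturbation of the bonds at zero temperature [11], spin glass order on a Migdal–Kadanoff lattice and reentrance on a decorated lattice [12], and chaos in temperature in the mean-field model [13]. We know of no published proof of the dynamical effects for a short-range Ising model with independent bonds in finite dimension.

In this paper we give such a proof. We put the three-spin unit of Ref. [6] on every edge of a square lattice, and draw all the bonds independently from one distribution. No ordering pattern, domain or memory spot is built in. Section 2 describes the structures which the disorder produces, and Section 3 derives rejuvenation and memory from them. Multiple memories and the limits of the result are discussed in Section 4. Two technical proofs are given in the Appendices.

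## 2 Effective interactions and memory spots from random bonds

Consider an $L\times L$ periodic square lattice. To each edge $e=xy$ we add an *apex* spin coupled to $x$ and $y$. The edge thus carries a triangle, made of one *direct bond* and two *legs*. The Hamiltonian is
$$H=-\sum_{\langle uv\rangle}J_{uv}\sigma_u\sigma_v ,\qquad \sigma_u=\pm1, \tag{1}$$
and the $6L^2$ bonds are independent copies of
$$J=\begin{cases}Mg&\text{with probability }p\quad\text{(strong bond)},\\ g&\text{with probability }1-p\quad\text{(weak bond)}.\end{cases} \tag{2}$$
Here $g$ has the density $\varphi(g)\propto e^{-|g|^\alpha}$, with a fixed exponent $2/3\le\alpha<1$. We write $\beta=1/T$, and $c,C$ denote positive constants which may change from line to line.

An edge is called *open* if its direct bond is strong or if both its legs are strong, and *closed* otherwise. The open edges form a bond percolation process. It is critical at the value $p_c\simeq0.403$ given by
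$$(1-p_c)(1-p_c^2)=1/2 .$$
In the rest of this section we work on the infinite lattice at $p=p_c$, and describe the objects which govern the limit of large $M$. Statements about the disorder hold with probability one.

### 2.1 Block spins and their interactions

A *cluster* is a maximal set of spins connected by strong bonds. It is either a single apex with two weak legs, or a *block*, whose square lattice sites form an open percolation cluster. All clusters are finite [14].

Let $U_{\mathcal C}(s)$ be the energy of the strong bonds of a cluster $\mathcal C$ in the configuration $s$, in units of $M$ and measured from its minimum. Since $g$ has a density, there are exactly two minimizers $\pm\xi$. In these states we write $\sigma_x=S_{\mathcal C}\xi_x$, which defines the block spin $S_{\mathcal C}$.

The *barrier* $\Gamma_{\mathcal C}$ is the minimum, over sequences of single flips leading from $\xi$ to $-\xi$, of the largest value of $U_{\mathcal C}$ on the way. It vanishes for an isolated spin. It equals one of finitely many linear forms in the $g$'s, so it differs from any prescribed number $b>0$.

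Put every cluster in one of its two ground states, and sum over the isolated apex spins. Open triangles then contribute constants, and the Boltzmann weight of the block spins is
$$\exp\sum_{e=xy\ {\rm closed}}K_e(\beta)\,\sigma_x\sigma_y . \tag{3}$$
If $g_0$ belongs to the direct bond and $g_1,g_2$ to the legs, then
$$K_e(\beta)=\beta g_0+\begin{cases}\operatorname{artanh}(\tanh\beta g_1\tanh\beta g_2)&\text{if both legs are weak},\\ \beta g_1\operatorname{sign}g_2&\text{if leg 2 is strong}.\end{cases} \tag{4}$$
The first line is the temperature dependent coupling considered in Ref. [6].

Let $\mathcal G$ denote the set of open edges together with the bonds of their triangles. A strong bond in a closed triangle is a dangling leg, so $\mathcal G$ determines $\xi$ on the square lattice sites. Given $\mathcal G$, the closed triangles are independent and identically distributed, and $K_e(\beta)$ has a symmetric distribution.

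### 2.2 Nested blocks and memory spots

We decompose the plane along open circuits, as Kesten and Zhang did for first-passage percolation [15]. Let $\mathcal C_0$ be the block of the origin, with $\xi_0=1$. Let $\mathcal C_1,\mathcal C_2,\dots$ be the other blocks which contain an open circuit around the origin, ordered outwards. We write $S_k$ for $S_{\mathcal C_k}$.

For $k\ge1$, let $I_k$ be the component of the origin in $\mathbb Z^2\setminus\mathcal C_k$, and put $I_0=\emptyset$. Each $I_k$ is a finite union of open clusters, and $I_k\cup\mathcal C_k\subset I_{k+1}$. *Layer* $k$ consists of the closed edges with an end in $I_{k+1}$ and no end in $I_k$. Their number $N_k$ satisfies
$$N_k\le e^{Ck}\quad\text{for all large }k. \tag{5}$$

To see this, consider the annuli $3^n<|x|\le3^{n+1}$. By the Russo–Seymour–Welsh theorem ([14], Sect. 11.7), each contains an open circuit around the origin with probability at least $c$, and likewise a closed dual circuit. By the law of large numbers, a positive fraction of the integers $n$ have an open circuit in annulus $3n$ and a dual circuit in annulus $3n+1$. Each such $n$ gives a different nested block, contained in the box of radius $3^{3n+2}$. This proves (5), and also shows that the sequence $\mathcal C_k$ is infinite.

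The weight of layer $k$ in (3) depends only on the relative spins $S_{\mathcal C}S_{k+1}$, with $\mathcal C$ in $I_{k+1}\setminus I_k$. These relative spins for $k<r$, together with the block spins outside $I_r$, form a complete set of coordinates. We obtain the following *factorization property*. If all the blocks of $I_r$ are in equilibrium, the layers $k<r$ are independent of each other and of the exterior, and
$$\sigma_0=S_r\prod_{k<r}S_kS_{k+1}. \tag{6}$$
We put $f_k(\beta)=\langle S_kS_{k+1}\rangle_\beta$, where the average uses the weight of layer $k$ alone.

The large blocks contain memory spots. Let $xy$ be a strong bond of $\mathcal C$. During any reversal of $\mathcal C$, the product $\sigma_x\sigma_y$ takes both signs, so this bond is violated at some step. Flipping $\sigma_x$ at that step cannot make $U_{\mathcal C}$ negative. Hence
$$\Gamma_{\mathcal C}\ge2|g_{xy}|-2\sum_{z\neq y}|g_{xz}| , \tag{7}$$
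where the sum runs over the other strong bonds at $x$. This is the barrier $2J_1-6J_0$ of Ref. [6], with random values.

The block $\mathcal C_k$ has at least $k$ square lattice sites, and at least $k/2$ of them have disjoint sets of incident bonds. Given which bonds are strong, each of these sites independently makes the right side of (7) larger than $b$ with probability at least some $\delta(b)>0$. The Borel–Cantelli lemma gives
$$\Gamma_{\mathcal C_k}\to\infty\quad\text{as }k\to\infty . \tag{8}$$

### 2.3 Order at each temperature, chaos between temperatures

Fixing $S_r$ and sending $r$ to infinity, we find from (6) the Edwards–Anderson parameter of the block spins,
$$q(T)=\mathbb E\prod_{k\ge0}f_k(\beta)^2 . \tag{9}$$

**Lemma 1.** *For every $T>0$ we have $q(T)>0$. Moreover $q(T)\to1$ as $T\to0$.*

*Proof.* The density $\varphi$ is even and decreases away from zero. The direct bond of a closed edge can therefore be written $g_0=W_eV_e$, where $V_e$ is uniform on $[-1,1]$ and $W_e>0$ is independent of it, with density $-2w\varphi'(w)$. Let $\mathcal W$ denote all the disorder except the $V_e$. Give the *cost* $0$ to each open edge and $1/W_e$ to each closed edge.

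We use the following theorem of Damron, Lam and Wang ([16], Corollary 1.3). Let the edges of $\mathbb Z^2$ have independent non-negative costs with distribution function $F$, where $F(0)=1/2$. Let $\rho$ be the limit, as $R\to\infty$, of the minimal cost of a path from the origin to distance $R$. Then $\rho$ is almost surely finite if and only if $\sum_{n\ge2}F^{-1}(1/2+2^{-n})<\infty$.

In our case
$$F(1/w)-\tfrac12=\tfrac12\mathbb P(W\ge w)\ge\tfrac12\mathbb P(|g|\ge w)\ge\varphi(w+1).$$
Thus $F^{-1}(1/2+2^{-n})=O(n^{-1/\alpha})$, which is summable because $\alpha<1$. Let $D_k$ be the minimal cost of a path from $\mathcal C_k$ to $\mathcal C_{k+1}$. It is attained by a path whose closed edges lie in layer $k$. A long path from the origin meets the nested blocks in order, so
$$\sum_kD_k\le\rho<\infty . \tag{10}$$

For a closed edge $e=xy$, we have $\langle\sigma_x\sigma_y\rangle=\tanh(\beta W_eV_e+h)$, where $h\in[-\infty,\infty]$ does not depend on $V_e$. Whatever $h$ is,
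$$\frac12\int_{-1}^1\bigl(1-|\tanh(\beta W_ev+h)|\bigr)\,dv\le\frac{T\ln2}{W_e}\le\frac T{W_e}. \tag{11}$$
This is a thermal form of the isolation argument of Ref. [17].

For a variable $a=\pm1$, the number $(1-|\langle a\rangle|)/2$ is the probability of its less likely value. Hence, for two such variables,
$$1-|\langle aa'\rangle|\le(1-|\langle a\rangle|)+(1-|\langle a'\rangle|). \tag{12}$$
On open edges $\sigma_x\sigma_y$ is fixed. Summing (11) along an optimal path therefore gives
$$\mathbb E\bigl[1-|f_k|\,\big|\,\mathcal W\bigr]\le TD_k .$$
By (10), $\sum_k(1-|f_k|)$ is finite.

No $f_k$ vanishes. Indeed, $f_k$ is an analytic function of the direct bonds of its layer, which have a joint density. It is not identically zero, as one sees by taking $K_e\neq0$ only along a self-avoiding chain of blocks from $\mathcal C_k$ to $\mathcal C_{k+1}$. The product in (9) is therefore positive. Finally $1-q(T)\le\mathbb E\min(1,2T\rho)$, which tends to zero with $T$. ∎

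The large layers are thus almost rigid at each temperature. The next lemma shows that their preferred signs still change with temperature.

**Lemma 2.** *For $\beta\ne\beta'$ there is $c>0$ such that, for every $k$,*
$$\bigl|\mathbb E[f_k(\beta)f_k(\beta')\mid\mathcal G]\bigr|\le1-\frac{c}{\ln(N_k+2)} . \tag{13}$$

The proof is given in Appendix B. By (5), the terms $1/\ln(N_k+2)$ have a divergent sum. The effect of a temperature change thus accumulates without bound from layer to layer, whereas that of thermal fluctuations is summable.

## 3 Rejuvenation and memory effects in the dynamics

The spins evolve by heat-bath dynamics: a flip which costs the energy $\Delta H$ occurs at rate $1/(1+e^{\beta\Delta H})$. The initial state, called stage $0$, is equilibrium at the temperature $\sqrt M$, where the weak bonds are ineffective.

The sample then goes through stages $j=1,\dots,n$, at arbitrary temperatures $T_j>0$. Stage $j$ lasts
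$$t_j=\theta_j\,e^{Mb_j/T_j}. \tag{14}$$
We call $b_j>0$ the *depth* of the stage, since it is the height of the barriers which can be crossed in that time. The factors $\theta_j$ are independent and uniform on $[1,2]$, so our statements concern all but a vanishing fraction of the durations in these ranges.

Let $\sigma(j)$ be the configuration at the end of stage $j$. We compare two stages through the overlap
$$q_{ij}=\frac1{L^2}\sum_x\sigma_x(i)\,\sigma_x(j), \tag{15}$$
where the sum runs over the square lattice sites.

The scenario is the following. In a deep stage, many layers around a given spin equilibrate, and their effect on that spin is the product (6). After a change of temperature, enough factors change sign to make the product unrelated to its earlier value. Further out, some block is held by a memory spot. When the earlier temperature is restored, the spin recovers its orientation relative to that block.

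**Theorem.** *Fix the temperatures and the depths. As $L\to\infty$, $M\to\infty$ and $p\to p_c$, at arbitrary relative rates, each $q_{ij}$ converges in probability to a constant $Q_{ij}$. These constants have the following properties.*

***Memory.*** *Suppose that $1\le i<j$, $T_i=T_j$, $b_j\le b_i$, and $b_k\le b_j$ for $i<k<j$. Then deleting the stages between $i$ and $j$ changes none of the limiting overlaps among the remaining stages. Moreover, uniformly in the other depths,*
$$Q_{ij}\to q(T_i)\quad\text{as }b_j\to\infty . \tag{16}$$

***Rejuvenation.*** *Let the depths of some stages, called long, tend to infinity, while the others stay fixed. Count stage $0$ as long, with $T_0=\infty$. Let $j^*$ be the last long stage among $0,\dots,j$. Then*
$$Q_{ij}\to0\quad\text{whenever }T_{i^*}\ne T_{j^*}. \tag{17}$$
*In particular, if all stages are long, any two stages at different temperatures have vanishing overlap.*

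### 3.1 Reduction to block spins

Call a cluster *mobile* in stage $j$ if $\Gamma_{\mathcal C}<b_j$, and *frozen* otherwise. By (8), every finite region is surrounded by a frozen block, so the mobile blocks form finite connected groups.

We define the *block process* on the infinite lattice as follows. At stage $0$ the block spins are independent and uniform. At stage $j$ the frozen blocks keep their values. The mobile blocks are drawn from the weight (3) at $T_j$, conditionally on the frozen ones. We denote this transition probability by $G_j$.

**Lemma 3.** *On any fixed finite set of square lattice sites, the joint distribution of $\sigma(0),\dots,\sigma(n)$, averaged over the disorder, converges to that of the block process.*

The proof is given in Appendix A. We define $Q_{ij}=\mathbb E\,\sigma_0(i)\sigma_0(j)$ in the block process.

Each finite group of mobile blocks can be sampled with an independent random number attached to its first site in lexicographic order. The block process is then a translation covariant function of independent variables, and so it is ergodic. Let $q_{ij}^B$ be the overlap in a fixed box $B$. Since $q_{ij}$ is the mean of the translates of $q_{ij}^B$,
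$$\mathbb E|q_{ij}-Q_{ij}|\le\mathbb E|q^B_{ij}-Q_{ij}| .$$
By Lemma 3 the right side converges to its value in the block process, which tends to zero as $B$ grows. This proves the first assertion of the theorem. From now on we work with the block process.

### 3.2 Memory

Under the hypotheses on the depths, the blocks with $\Gamma_{\mathcal C}>b_j$ do not move between the end of stage $i$ and the end of stage $j$. The kernel $G_j$ depends on the preceding configuration only through these blocks. Given the disorder and $\sigma(0),\dots,\sigma(i)$, the distribution of $\sigma(j)$ and of all later stages is therefore the same with or without the intermediate stages. This proves the statement about their deletion.

Let $\langle\cdot\rangle_j$ be the average under $G_j(\sigma(j-1),\cdot)$. Every block which is mobile in stage $j$ was also mobile in stage $i$, at the same temperature. Given the disorder, $\sigma(i-1)$ and the blocks frozen in stage $j$, the configurations $\sigma(i)$ and $\sigma(j)$ are thus two independent samples from $\langle\cdot\rangle_j$. Hence
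$$Q_{ij}=\mathbb E\langle\sigma_0\rangle_j^2 .$$
If all the blocks of $I_r$ are mobile in stage $j$, factorization gives $\langle\sigma_0\rangle_j=\langle S_r\rangle_j\prod_{k<r}f_k(\beta_j)$. Consequently
$$\Bigl|Q_{ij}-\mathbb E\prod_{k<r}f_k(\beta_j)^2\Bigr|\le\mathbb P\Bigl(\max_{\mathcal C\text{ in }I_r}\Gamma_{\mathcal C}>b_j\Bigr)+2\,\mathbb E\bigl(1-|\langle S_r\rangle_j|\bigr). \tag{18}$$

The last term needs care, because the frozen blocks were oriented in earlier stages and are correlated with the weak bonds. Fix a closed edge $e=xy$ and all the disorder except $V_e$. Let $G_k^\pm$ be $G_k$ conditioned on $\sigma_x\sigma_y=\pm1$ in the new configuration, and set it to zero when that value is impossible. The kernels $G_k^\pm$ do not depend on $V_e$, and
$$G_k\le G_k^++G_k^- .$$
The distribution of $\sigma(j-1)$ is therefore bounded by a measure which does not depend on $V_e$ and has total mass at most $2^{j-1}$. For each fixed $\sigma(j-1)$, inequality (11) applies. We obtain
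$$\mathbb E\bigl[1-|\langle\sigma_x\sigma_y\rangle_j|\,\big|\,\mathcal W\bigr]\le2^{j-1}T_j/W_e . \tag{19}$$

Now follow the optimal paths from $\mathcal C_r$ through the successive nested blocks, up to the first one which is frozen in stage $j$. This path is determined by $\mathcal W$, and the spin at its end does not fluctuate. Equations (12) and (19) give
$$\mathbb E\bigl(1-|\langle S_r\rangle_j|\bigr)\le\mathbb E\min\Bigl(1,\ 2^{j-1}T_j\sum_{k\ge r}D_k\Bigr).$$
The right side does not involve the depths, and by (10) it tends to zero as $r\to\infty$. Letting first $b_j$ and then $r$ tend to infinity in (18) proves (16).

### 3.3 Rejuvenation

Fix $1\le l<r$. Let $b$ be the largest of the depths which stay fixed, with $b=0$ if there is none. Consider the event on which:

- the blocks $\mathcal C_l,\dots,\mathcal C_r$ are frozen in every stage of fixed depth;
- the block $\mathcal C_r$ and all the blocks of $I_r$ are mobile in every long stage.

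As the long depths diverge, the probability that this event fails is asymptotically at most
$$\varepsilon_l=\mathbb P\bigl(\Gamma_{\mathcal C_k}\le b\text{ for some }k\ge l\bigr).$$

On this event and for given disorder, three sets of variables evolve independently: the spins of $I_l$ relative to $S_l$, the products $S_kS_{k+1}$ for $l\le k<r$, and the spins outside $I_r$. In a long stage this follows from factorization, and the products are drawn afresh and independently, with means $f_k$. In any other stage the products do not change, and the frozen blocks $\mathcal C_l$ and $\mathcal C_r$ separate the interior from the exterior. Since $i^*\ne j^*$, the thermal mean of $\sigma_0(i)\sigma_0(j)$ equals
$$Z_{\rm in}\,Z_{\rm out}\prod_{l\le k<r}f_k(\beta_{i^*})f_k(\beta_{j^*}). \tag{20}$$
Here $Z_{\rm in}$ and $Z_{\rm out}$ are the correlations of $\sigma_0S_l$ and of $S_r$ between stages $i$ and $j$. Both are bounded by one in modulus.

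We define these two factors for every realization of the disorder by declaring $\mathcal C_l$ and $\mathcal C_r$ frozen in the stages of fixed depth, and $\mathcal C_r$ and the blocks of $I_r$ mobile in the long stages. So defined, they do not depend on the closed triangles of layers $l,\dots,r-1$. Given $\mathcal G$, these layers are independent of each other and of the remaining disorder. Lemma 2 yields
$$\limsup|Q_{ij}|\le2\varepsilon_l+\mathbb E\prod_{l\le k<r}\Bigl(1-\frac c{\ln(N_k+2)}\Bigr).$$
If $i^*$ or $j^*$ is $0$, the last term can be omitted, because $f_k(0)=0$.

By (5) the product tends to zero as $r\to\infty$. By (8), $\varepsilon_l\to0$ as $l\to\infty$. This proves (17) and completes the proof of the theorem. ∎

## 4 Discussion

### 4.1 How many memories can be stored?

Choose any number $m$ of temperatures $T_1>\dots>T_m$, however close to each other. Cool the sample through these values, then re-heat it through $T_{m-1},\dots,T_1$. Let every stop last the same time $t=e^{Mh}$, up to the factors $\theta_j$.

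A stop at $T_a$ has depth $hT_a$. All the stops between the two visits to $T_a$ are colder, and hence shallower. The hypotheses for memory therefore hold automatically. The theorem gives, for $1\le a\le m$ and $1\le a'<m$,
$$\lim_{h\to\infty}Q(\text{cooling at }T_a,\ \text{heating at }T_{a'})=q(T_a)\,\delta_{aa'} . \tag{21}$$
The overlap between any two different cooling stops also tends to zero. Each pattern thus disappears from the overlap at the next step, and every one of them is retrieved.

In terms of finite parameters, take $\varepsilon>0$ and $h$ large enough. Then, for all sufficiently large $M$ and $L$ and all $p$ in an interval around $p_c$, the measured overlaps are within $\varepsilon$ of (21) with probability at least $1-\varepsilon$. At low temperatures the retrieved overlap is close to one, by Lemma 1.

Reading can also be much faster than writing. Equation (21) remains valid if the heating stop at $T_a$ lasts only $t^{T_{a+1}/T_a}$, since its depth is then $hT_{a+1}$.

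The bonds alone do not dictate the retrieved pattern, since at fixed bonds every spin has zero mean by reversal symmetry. The pattern is a record of the history of the sample.

### 4.2 Restart of aging and chaos

Consider three stages, at $T_1$, $T_2$ and again $T_2$, with $T_2\ne T_1$. The overlap $Q_{23}$ is the usual two-time correlation at $T_2$, with waiting time $t_2$ and observation time $t_3$. By (16), it is close to $q(T_2)$ when $b_3$ is large and $b_3\le b_2$. By (17), it tends to zero when $b_1$ and $b_3$ diverge at fixed $b_2$, even if $b_1$ is far larger than $b_3$. A sample quenched directly to $T_2$ has the same two limits. In this sense aging restarts at $T_2$, however long the sample has been aged at $T_1$.

The theorem also describes erasure. If a first stage of fixed depth is followed by a long stage at any temperature, (17) shows that its overlap with every later configuration vanishes.

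The proof separates the two ingredients of Ref. [6]. Only Lemma 2 uses the triangles. On the bare square lattice, with $p_c=1/2$ and $K_e=\beta g_0$, the other arguments are unchanged, and the memory statement remains true. We have not proved rejuvenation on that lattice.

The tail of $\varphi$ enters twice. The condition $\alpha<1$ makes the costs (10) summable, and the condition $\alpha\ge2/3$ gives the logarithm in (13). We do not claim that either is necessary.

Finally, $M$ tends to infinity before the depths do, and we give no rate of convergence. At fixed $M$ the result concerns long but finite times, and it does not imply an equilibrium transition in two dimensions. Our observable is the overlap of configurations, which quantifies the comparison of patterns made in Ref. [6]. We have not computed $\chi''(\omega)$, and the theorem does not cover the Gaussian model on the cubic lattice.

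## 5 Conclusion

We have proved that the scenario of Miyashita and Vincent arises spontaneously in a short-range spin glass with independent, identically distributed bonds. The strong bonds produce nested blocks, and the large blocks contain memory spots with arbitrarily high barriers. The weak bonds lock these blocks together at every temperature, with signs which decorrelate when the temperature is changed.

For widely separated bond scales and long waiting times, the single spin flip dynamics then shows complete rejuvenation at each cooling step. On re-heating it restores any number of earlier patterns, as accurately as if the colder stops had not taken place.

## Appendix A: From single spin flips to the block process

We prove Lemma 3. Construct all the models from one realization of the disorder on the infinite lattice, a bond being strong when an independent uniform label is less than $p$.

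By (8), we can choose $r$ such that $I_r$ contains the given sites and $\mathcal C_r$ is frozen in stages $1,\dots,n$. Let $\Lambda$ consist of $\mathcal C_r$, the blocks of $I_r$, and the isolated apex spins adjacent to $I_r$. This is a finite union of clusters, and every mobile cluster of $\Lambda$ has all its neighbours in $\Lambda$. For large $L$ and $p$ close to $p_c$, the bonds touching $\Lambda$ have the same types and the same $g$'s as on the critical infinite lattice.

Call a configuration of $\Lambda$ *regular* if each cluster is in one of its ground states. Constants may depend on the bonds touching $\Lambda$, except in (24), but never on $M$ or $L$.

At stage $0$, given the spins outside $\Lambda$, the weight in $\Lambda$ is
$$\exp\Bigl[-\sqrt M\sum_{\mathcal C}U_{\mathcal C}+O(M^{-1/2})\Bigr].$$
The distribution therefore tends to the uniform one on regular configurations.

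Now consider stage $j$, and put $\lambda=\beta_jM$ and $\tau=e^{\lambda b_j}$. Condition on the disorder and on the earlier stages. Let $\nu_t$ be the distribution of the whole sample after a time $t$ in this stage. The distribution of $\sigma(j)$ is $\bar\nu=\tau^{-1}\int_\tau^{2\tau}\nu_t\,dt$.

**High barriers are not crossed.** We need an Arrhenius estimate [18] which holds in a fluctuating environment. Suppose that a cluster $\mathcal C\subset\Lambda$ starts in a ground state $s_0$, and write $U=U_{\mathcal C}$. The cluster is coupled to the other spins only by weak bonds. Whatever those spins do, the rate of a single flip $s\to s'$ is within a constant factor $A$ of $\exp(-\lambda[U(s')-U(s)]_+)$.

Let $t(s)$ be the mean time spent in $s$ during $[0,2\tau]$, and put
$$u(s)=t(s)\,e^{\lambda U(s)},\qquad w_{ss'}=e^{-\lambda\max(U(s),U(s'))}.$$
The mean number of jumps $s\to s'$ is within a factor $A$ of $u(s)w_{ss'}$.

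A non-empty set $\mathcal S$ of states which does not contain $s_0$ cannot be left more often than it is entered. Thus
$$\sum u(s)\,w_{ss'}\le A^2\sum u(s')\,w_{ss'},$$
where both sums run over neighbouring states $s\in\mathcal S$, $s'\notin\mathcal S$. It follows that $\min_{\mathcal S}u\le A^2\max_{\mathcal S^c}u$.

Order the states by decreasing $u$, and apply this to each initial segment which does not contain $s_0$. We get
$$u(s)\le Cu(s_0)\le2C\tau\quad\text{for all }s. \tag{22}$$
The probability of $s$ under $\bar\nu$ is therefore $O(e^{-\lambda U(s)})$, so $\mathcal C$ ends in a ground state with probability tending to one. A reversal requires a jump with $w_{ss'}\le e^{-\lambda\Gamma_{\mathcal C}}$. By (22) the mean number of such jumps is $O(e^{\lambda(b_j-\Gamma_{\mathcal C})})$, which tends to zero if $\mathcal C$ is frozen.

**Mobile clusters equilibrate.** We use the entropy production method [19]. Let $\mu$ be the Gibbs measure of the whole sample at $T_j$. Let $\sigma^x$ be $\sigma$ with the spin $x$ flipped, and $c_x(\sigma)$ the rate of that flip. Define
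$$\mathcal D_x(\nu)=\sum_\sigma\Bigl(\sqrt{\nu(\sigma)c_x(\sigma)}-\sqrt{\nu(\sigma^x)c_x(\sigma^x)}\Bigr)^2 , \tag{23}$$
which is a convex function of $\nu$.

Since $(a-a')\ln(a/a')\ge4(\sqrt a-\sqrt{a'})^2$, the entropy of $\nu_t$ relative to $\mu$ decreases at a rate of at least $2\sum_x\mathcal D_x(\nu_t)$. It is non-negative, and its initial value is at most $3L^2\ln2+2\beta_j\sum|J_{uv}|$. We integrate over time, use convexity, and average over the disorder and the earlier stages. Translation invariance gives, for every spin $x$,
$$\mathbb E\,\mathcal D_x(\bar\nu)\le CM/\tau . \tag{24}$$
The set $\Lambda$ lies in a fixed large box with probability close to one. By Markov's inequality, with probability tending to one we have $\mathcal D_x(\bar\nu)\le M^2/\tau$ for all $x\in\Lambda$.

Let $\mathcal C\subset\Lambda$ be mobile. For $\sigma$ with $\mathcal C$ in a ground state, let $\sigma^{\mathcal C}$ be obtained by reversing $\mathcal C$. Join these two configurations by a fixed optimal sequence of flips. Each step $\eta\to\eta^x$ of this sequence satisfies
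$$\mu(\eta)c_x(\eta)\ge\tfrac12\min\bigl(\mu(\eta),\mu(\eta^x)\bigr)\ge c\,\mu(\sigma)\,e^{-\lambda\Gamma_{\mathcal C}} .$$
With $\psi=\sqrt{\bar\nu/\mu}$, detailed balance turns the terms of (23) into $\mu(\eta)c_x(\eta)[\psi(\eta)-\psi(\eta^x)]^2$. The Cauchy–Schwarz inequality along the sequence gives
$$\sum_\sigma\mu(\sigma)\bigl[\psi(\sigma)-\psi(\sigma^{\mathcal C})\bigr]^2\le Ce^{\lambda\Gamma_{\mathcal C}}\sum_{x\in\mathcal C}\mathcal D_x(\bar\nu)\le CM^2e^{-\lambda(b_j-\Gamma_{\mathcal C})}\to0,$$
where $\sigma$ runs over the configurations with $\mathcal C$ in a ground state.

The ratio $\mu(\sigma)/\mu(\sigma^{\mathcal C})$ involves only weak bonds inside $\Lambda$. It is bounded and independent of $M$. A second use of the Cauchy–Schwarz inequality gives, for the same range of $\sigma$,
$$\sum_\sigma\Bigl|\bar\nu(\sigma)-\frac{\mu(\sigma)}{\mu(\sigma^{\mathcal C})}\,\bar\nu(\sigma^{\mathcal C})\Bigr|\to0 . \tag{25}$$

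**Identification of the limit.** Suppose that $\sigma(j-1)$ is regular in $\Lambda$. By (22), the marginal of $\bar\nu$ on $\Lambda$ concentrates on regular configurations in which the frozen clusters are unchanged. By (25), it asymptotically has the Boltzmann ratios under the reversal of each mobile cluster. These reversals connect all the configurations in question, so the limit is unique. After summation over the isolated apex spins, it is $G_j$. Induction on $j$ proves Lemma 3. ∎

## Appendix B: Decorrelation of the effective couplings with temperature

We prove Lemma 2. The method combines a weak Poincaré inequality [20] with a tensorization argument, in the spirit of that for maximal correlation [21]. Gauge symmetry enters as it does in Chatterjee's proof of chaos in the bonds [11].

For a closed edge, write
$$X=K_e(\beta)/\beta=g_0+y,\qquad X'=K_e(\beta')/\beta'=g_0+y',$$
where $(y,y')$ is independent of $g_0$. We first show that, for all functions $u,v$ bounded by one and all $\ell\ge1$,
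$$\operatorname{Var}u(X)\le C\ell^{2(1-\alpha)}\,\mathbb E\bigl[u(X)-v(X')\bigr]^2+Ce^{-\ell^\alpha/2}. \tag{26}$$
We shall use the fact that a bounded shift of its argument changes $\varphi$ by a bounded factor.

**The density of $X$ is at most $C\varphi$.** If one leg is strong, $y$ has the density $\varphi$. If both are weak, $|y|\le\min(|g_1|,|g_2|)$. In both cases $\mathbb P(n\le y<n+1)\le C\varphi(n)$ for every integer $n$.

For $a\ge a'\ge0$, concavity gives $(a+a')^\alpha\le a^\alpha+\alpha a'^\alpha$. The density of $X$ at $x$ is thus at most
$$C\sum_n\varphi(n)\varphi(x-n)\le C\varphi(x)\sum_ne^{-(1-\alpha)\min(|n|,|x-n|)^\alpha}\le C\varphi(x).$$

**A temperature change shifts $X$ by a random amount.** Keep only the event that both legs are weak, with $|g_1|\le1$ and $1\le g_2\le2$. At $g_1=0$ we have $y-y'=0$ and
$$\frac{\partial(y-y')}{\partial g_1}=\tanh\beta g_2-\tanh\beta'g_2\ne0 .$$
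There is therefore $\eta>0$ such that, uniformly in $g_2$, the distribution of $y-y'$ dominates a constant density on $(-\eta,\eta)$. Since $|y'|\le1$ on this event,
$$\mathcal E:=\mathbb E[u(X)-v(X')]^2\ge c\int dx\,\varphi(x)\int_{-\eta}^{\eta}da\,[u(x+a)-v(x)]^2 .$$

Divide the line into cells $\Delta_n=[n\eta/2,(n+1)\eta/2)$. Let $u_n$ be the mean of $u$ on $\Delta_n$, and put $w_n=\varphi(n\eta/2)$. For $x\in\Delta_n$, the inner integral covers both $\Delta_n$ and $\Delta_{n+1}$. Minimizing over the value $v(x)$ gives
$$\mathcal E\ge c\sum_nw_n\Bigl[\int_{\Delta_n}(u-u_n)^2+(u_{n+1}-u_n)^2\Bigr]. \tag{27}$$

**Summation over the cells.** Let $n_\ell=\lceil2\ell/\eta\rceil$. For $1\le n\le n_\ell$ we have $w_n\le(1-\delta)^2w_{n-1}$, with $\delta=c\ell^{\alpha-1}$. The numbers $a_n=\sqrt{w_n}\,|u_n-u_0|$ therefore satisfy
$$a_n\le(1-\delta)a_{n-1}+\sqrt{w_n}\,|u_n-u_{n-1}| ,\qquad a_0=0.$$
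The triangle inequality for the Euclidean norm and (27) give $\sum_{n=1}^{n_\ell}a_n^2\le C\delta^{-2}\mathcal E$. Negative $n$ are treated in the same way.

Combining this with (27) and the bound on the density, we find
$$\mathbb E[u(X)-u_0]^2\le C\delta^{-2}\mathcal E+4\,\mathbb P(|X|>\ell),$$
which implies (26).

**From one edge to a layer.** Condition on $\mathcal G$, and number the edges of the layer from $1$ to $N=N_k$. Then $f=f_k(\beta)$ is a function of $X_1,\dots,X_N$, and $f'=f_k(\beta')$ is a function of $X'_1,\dots,X'_N$. The pairs $(X_e,X'_e)$ are independent. Reversing the sign of $X_e$ on all the edges of the layer which touch $\mathcal C_{k+1}$ changes $f$ into $-f$. Hence $\mathbb Ef=0$.

Consider the martingale
$$h_e=\mathbb E[f\mid X'_1,\dots,X'_N,X_1,\dots,X_e],\qquad0\le e\le N .$$
The term $h_e$ is bounded by one, and depends only on $X_1,\dots,X_e$ and $X'_{e+1},\dots,X'_N$. Apply (26) to the pair $(X_e,X'_e)$, with $u=h_e$, $v=h_{e-1}$ and the other variables fixed. Choose $\ell^\alpha=C\ln(N+2)$ with $C$ so large that the last term of (26) is at most $1/(2N)$. Then
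$$\mathbb E\operatorname{Var}_{X_e}h_e\le A\,\mathbb E(h_e-h_{e-1})^2+\frac1{2N}. \tag{28}$$
Since $2(1-\alpha)/\alpha\le1$, we may take $A=C\ln(N+2)\ge1$.

Averaging $h_e$ over $X'_{e+1},\dots,X'_N$ gives $\mathbb E[f\mid X_1,\dots,X_e]$, and cannot increase the mean variance in $X_e$. The sum over $e$ of the left sides of (28) is therefore at least $\operatorname{Var}f=\mathbb Ef^2$. On the right, the martingale increments are orthogonal. Thus
$$\mathbb Ef^2\le A\,(\mathbb Ef^2-\mathbb Eh_0^2)+\tfrac12 .$$
Using $\mathbb Ef^2\le1$, we obtain $\mathbb Eh_0^2\le1-1/(2A)$. Finally,
$$|\mathbb Eff'|=|\mathbb Eh_0f'|\le(\mathbb Eh_0^2)^{1/2}\le1-\frac1{4A},$$
which is (13). ∎
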